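# Sharp regularity thresholds for mixed stochastic differential equations with dependent noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dX=a\,dt+b\,dW+c\,dB^H$, $H>1/2$, where the Brownian motion $W$ and the adapted fractional Brownian motion $B^H$ may depend on each other arbitrarily. We prove strong existence and pathwise uniqueness at the endpoint $c\in C^{3-2H}$. In dimension one, $b$ need only satisfy the Yamada–Watanabe condition. If $b$ is Lipschitz and nondegenerate, the drift need only be $C^{2-2H}$. Both exponents are optimal, already for scalar autonomous equations with $b\equiv1$. In particular, Zvonkin's theorem can fail when a dependent fractional Brownian motion is added to the Brownian noise.

## 1. Introduction and results

Fix $T>0$ and $H\in(1/2,1)$, and put
$$\theta=2-2H\in(0,1).$$
We write $f_{s,t}=f_t-f_s$, $[f]_\nu$ for the $\nu$-Hölder seminorm, and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm.

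On a filtered probability space satisfying the usual conditions, let $W$ be an $(\mathcal F_t)$-Brownian motion. Let $Z$ be a continuous adapted process with
$$\|Z_{s,t}\|_p\le C_p|t-s|^H\qquad\text{for all }p<\infty.\tag{Z}$$
Both processes may be multidimensional, and **nothing further is assumed about their dependence**. The main example of $Z$ is a fractional Brownian motion (fBm) of index $H$. We study the equation
$$X_t=X_0+\int_0^ta(s,X_s)\,ds+\int_0^tb(s,X_s)\,dW_s+\int_0^tc(s,X_s)\,dZ_s\tag{1}$$
in $\mathbb R^d$, where the last integral is a Young integral.

A *solution* is an adapted process that satisfies (1) and whose paths are Hölder of some order greater than $1-H$. It is *strong* if it is adapted to the augmented filtration of $(X_0,W,Z)$. Solutions in the sense of [1] are solutions in this sense: their paths are Hölder of every order below $1/2$, and the generalized Stieltjes integral then equals Young's [10].

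### Previously known results

* Mishura and Shevchenko [1] proved unique solvability for dependent noises. They assume that $a,b,\partial_xc$ are Lipschitz in $x$, that $b,\partial_xc$ are bounded, and that the coefficients and $\partial_xc$ are $\beta$-Hölder in time with $\beta>1-H$. In [2] they treated general Hölder drivers.
* For dependent noises, da Silva, Erraoui and Essaky [3] kept $\nabla c$ Lipschitz. They allowed the squared increments of $a,b$ to be bounded by $\varrho(|x-y|^2)$, with $\varrho$ concave and increasing and $\int_{0+}\varrho(u^{1/q})^{-q}du=\infty$ for some $q>1$. This excludes every Hölder modulus of exponent below one.
* Kubilius [4] (scalar, autonomous, no drift) and Guerra and Nualart [5] (independent noises) allowed $c\in C^{\gamma}$ with $\gamma>3-2H$, for Lipschitz Itô coefficients.
* Irregular drifts have been treated under special dependence structures: by Sönmez [6] for independent noises, and by Nualart and Sönmez [7] for a specific Gaussian additive noise. Friz, Hocquet and Lê [8] developed a strong theory for deterministic rough drivers. For deterministic Young drivers and nondegenerate $b$, Bugini, Coghi, Lê and Ling [9] proved weak well-posedness with measurable drift and Sobolev $c$, among solutions satisfying Krylov-type estimates.

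### Hypotheses

Write $f\in\mathcal P^\theta$ if
$$|f(t,x)-f(s,y)|\le C\big(|t-s|^{\theta/2}+|x-y|^\theta\big)$$
on each compact subset of $[0,T]\times\mathbb R^d$. Our standing assumption is the following.

**(S)** The functions $a,b,c$ are Borel, continuous in $x$, and bounded by $K(1+|x|)$. The function $c$ is $C^1$ in $x$, and for some $\beta>1-H$,
$$|\nabla c|\le K,\qquad |c(t,x)-c(s,x)|\le K(1+|x|)|t-s|^\beta,\qquad \nabla c\in\mathcal P^\theta .$$

Fix a set $\mathcal E\subset(0,1/e)$ with $\inf\mathcal E=0$, and put $\ell_\varepsilon=\log(1/\varepsilon)$. Each of the following conditions is understood for every $R$, all $t$, all $|x|,|y|\le R$ and all $\varepsilon\in\mathcal E$:
$$|a(t,x)-a(t,y)|\le K_R\,\ell_\varepsilon\,(|x-y|+\varepsilon),\tag{La}$$
$$\operatorname{sgn}(x-y)\,(a(t,x)-a(t,y))\le K_R\,\ell_\varepsilon\,(|x-y|+\varepsilon),\tag{La+}$$
$$|b(t,x)-b(t,y)|^2\le K_R\,\ell_\varepsilon\,(|x-y|+\varepsilon)^2,\tag{Lb}$$
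$$|b(t,x)-b(t,y)|\le\varpi_R(|x-y|),\qquad \int_{0+}\varpi_R(r)^{-2}dr=\infty.\tag{YW}$$
Here $\varpi_R$ is continuous, nondecreasing and positive on $(0,\infty)$.

Conditions (La) and (Lb) hold for the moduli $r\log(e+1/r)$ and $r\log^{1/2}(e+1/r)$, respectively. They also hold under the condition of [3]. Indeed, divergence of the integral there forces $\varrho(\varepsilon^2)\le\varepsilon^2\ell_\varepsilon$ along a sequence $\varepsilon\to0$. Concavity then gives $\varrho(r^2)\le\ell_\varepsilon(r+\varepsilon)^2$ along that sequence.

### Results

**Theorem 1.** *Assume (Z), (S), and one of the following:*

* **(A)** *(La) and (Lb) hold;*
* **(B)** *$d=1$, and (La+) and (YW) hold;*
* **(C)** *$a,b\in\mathcal P^\theta$, (Lb) holds, and $bb^\top$ is positive definite at every point.*

*Then for every $\mathcal F_0$-measurable $X_0$, equation (1) has a strong solution. Two processes that solve (1) up to a stopping time, with the same initial value, coincide up to that time.*

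The theorem also holds for any adapted $Z$ with a.s. $H$-Hölder paths, without moment assumptions. To see this, stop $Z$ when its Hölder seminorm exceeds $n$ and paste the resulting solutions together.

**Theorem 2.** *Let $\eta>0$, and consider either of the scalar equations*
$$dX=a(X)\,dt+dW+dB,\qquad X_0=0,\tag{2a}$$
$$dX=dW+c(X)\,dB,\qquad X_0=0.\tag{2c}$$
*There is a bounded function $a$, respectively a function $c\in C_b^1$, with the following properties.*

1. *The function $a$, respectively $c'$, has modulus of continuity $Cr^{2-2H}\log^{1+\eta}(e+1/r)$.*
2. *There is a filtered probability space with an $(\mathcal F_t)$-Brownian motion $W$ and an adapted fBm $B$ of index $H$, on which the equation has two strong solutions $\underline X\le\overline X$. Almost surely they differ on every interval $[0,t]$, $t>0$. In particular their laws differ.*

*Moreover, $B$ is the Mandelbrot–Van Ness transform of a process that is an $(\mathcal F_t)$-Brownian motion on $[0,T]$.*

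Theorem 1(C) and Theorem 2 give an exact criterion.

**Corollary 3.** *Let $\gamma_a>0$ and $\gamma_c\ge1$. The scalar equation*
$$dX=a(X)\,dt+dW+c(X)\,dB^H$$
*is uniquely solvable for all $a\in C_b^{\gamma_a}$, all $c\in C_b^{\gamma_c}$ and all pairs $(W,B^H)$ as above if and only if*
$$\gamma_a\ge2-2H\qquad\text{and}\qquad\gamma_c\ge3-2H .$$

**What is new.** Case (A) contains the theorems of [1], [3] and [5]. It reaches the endpoint $3-2H$, which [4] and [5] exclude, and it does so under arbitrary dependence. Case (B) lowers the regularity of $b$ from essentially Lipschitz to $C^{1/2}$. Case (C) lowers that of $a$ to $C^{2-2H}$ under arbitrary dependence. Theorem 2 shows that the exponents $2-2H$ and $3-2H$ cannot be lowered. To my knowledge none of these statements was known.

Optimality refers to arbitrary dependence, which is the setting of [1]. For independent noises, (2a) has a unique strong solution for every bounded Borel $a$: condition on $B$ and apply Zvonkin's theorem [11] to $X-B$. We do not determine the exact logarithmic borderline between Theorems 1 and 2.

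**Methods.** At the endpoint, the integral $\int\nabla c(X)\,dZ$ in the linearized equation lies outside Young's theory. We split it into a Young path and a logarithmically divergent drift, using an adapted version of the paraproduct decomposition of Young integrals (compare [12]). The logarithm is then absorbed, as in uniqueness proofs for log-Lipschitz equations (compare [13]). We also use the classical devices of Zvonkin [11], Yamada and Watanabe [14], and Gyöngy and Krylov [15].

In Theorem 2, the correlation between the noises is tuned to resonate with one frequency of the coefficient at a time. Resonance also underlies Davie's deterministic counterexamples [16]. We compute its effect with a corrector, as in the perturbed test function method [17].

## 2. Preliminaries

Fix exponents with
$$1-H<\alpha<\min(\beta,1/2),\qquad 1-\alpha<\mu<\mu'<H .$$
In particular $\mu>1/2$. For autonomous coefficients take $\beta=1$.

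For $\nu+\mu>1$, Young's inequality [18] states that
$$\Big|\int_s^tf\,dz-f_sz_{s,t}\Big|\le C[f]_\nu[z]_\mu|t-s|^{\nu+\mu},\tag{3}$$
with seminorms taken on $[s,t]$. By interpolation it implies the following *Young continuity*. If $f^n\to f$ uniformly, $[f^n]_\alpha$ is bounded and $[z^n-z]_\mu\to0$, then $\int f^ndz^n\to\int f\,dz$ in $C^\mu$. The same holds with convergence and boundedness in probability.

We also need a moment version. If $\|f_{s,t}\|_{2p}\le A|t-s|^{1/2}$ and the Young integral exists, then
$$\Big\|\int_s^tf\,dZ-f_sZ_{s,t}\Big\|_p\le C_pA|t-s|^{1/2+H}.\tag{4}$$
Indeed, by Hölder's inequality the $n$-th and $(n+1)$-th dyadic Riemann sums differ in $L^p$ by at most $C_pA\,2^n(2^{-n}|t-s|)^{1/2+H}$.

We use Kolmogorov's criterion in the following form. Suppose $f$ is continuous and $\|f_{s,t}\|_p\le C_p|t-s|^\nu$ for all $p$. Then $[f]_{\nu'}$ has all moments for $\nu'<\nu$, and for every interval $I$,
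$$\Big\|\sup_{s,t\in I}|f_{s,t}|\Big\|_p\le C_p'|I|^\nu.\tag{5}$$
In particular, every stopped process $Z^\tau=Z_{\cdot\wedge\tau}$ satisfies (Z), with constants independent of $\tau$.

Extend a continuous path $f$ by $f_t=f_0$ for $t<0$, and define its backward averages
$$f^{(n)}_t=2^n\int_{t-2^{-n}}^tf_s\,ds,\qquad\text{so that}\qquad \dot f^{(n)}_t=2^n(f_t-f_{t-2^{-n}}).$$
They are $C^1$, and they are adapted when $f$ is. Since $|(f-f^{(n)})_{s,t}|\le2[f]_{\mu'}\min(|t-s|,2^{-n})^{\mu'}$, we have
$$[f-f^{(n)}]_\mu\le2[f]_{\mu'}\,2^{-n(\mu'-\mu)}.\tag{6}$$

**Lemma 4 (Itô's formula).** *Let $d\xi=A\,dt+\Sigma\,dW+g\,dZ$, where $A,\Sigma$ are progressive with bounded paths and $g$ is adapted with $\alpha$-Hölder paths. Let $F\in C^{1,2}$, with $\nabla F$ being $1/2$-Hölder in $t$, locally uniformly in $x$. Then*
$$dF(t,\xi)=\big(\partial_tF+\nabla F\,A+\tfrac12\Sigma\Sigma^\top\!:\!\nabla^2F\big)dt+\nabla F\,\Sigma\,dW+\nabla F\,g\,dZ .$$

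*Proof.* Replacing $Z$ by $Z^{(n)}$ gives semimartingales $\xi^n$, and $\xi^n-\xi\to0$ in $C^\mu$ by (3) and (6). Apply the classical formula to $\xi^n$ and pass to the limit. For the last term use Young continuity, noting that $\xi$ has $\alpha$-Hölder paths. ∎

**Lemma 5 (a priori bound).** *Let $h\ge0$, and let $x\in C^\alpha$ satisfy*
$$x_t=w_t+\int_0^tc(s,x_{(s-h)^+})\,dz_s .$$
*Suppose that $|c|\le K$ and $|c(t,y)-c(s,y')|\le K(|t-s|^\beta+|y-y'|)$ for $y,y'$ in the range of $x$. Then*
$$[x-w]_\mu\le C(1+[w]_\alpha+[z]_\mu)^C,$$
*with $C$ independent of $h$.*

*Proof.* Let $m$ be the supremum of $|x_{s,t}|/|t-s|^\alpha$ over $0<t-s\le\delta$, where $\delta\le1$. For such $s,t$, (3) gives
$$|(x-w)_{s,t}|\le C_0[z]_\mu(1+m\delta^\alpha)|t-s|^\mu .$$
Hence $m\le[w]_\alpha+C_0[z]_\mu(1+m\delta^\mu)$. The choice $\delta^\mu=(1+2C_0[z]_\mu)^{-1}$ gives $m\le2[w]_\alpha+2C_0[z]_\mu$. Insert this in the display and sum over at most $1+T/\delta$ intervals. ∎

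Suppose in addition that $z=Z$ satisfies (Z) and that $w$ is an Itô process with uniformly bounded coefficients. Then Lemma 5, the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion give
$$\|x_{s,t}\|_p\le C_p|t-s|^{1/2}\qquad\text{for all }p.\tag{7}$$
The exact exponent $1/2$ is essential below.

**Lemma 6 (Tanaka's formula).** *Let $d=1$ and let $c$ be Lipschitz in $x$ and $\beta$-Hölder in $t$, locally uniformly. Let $X,Y$ be adapted with $\alpha$-Hölder paths. Suppose that $D=X-Y$ satisfies*
$$dD=A\,dt+\Sigma\,dW+(c(t,X)-c(t,Y))\,dZ,$$
*where $A$ has bounded paths and $|\Sigma|\le\varpi(|D|)$, with $\varpi$ as in (YW). Then, with $\operatorname{sgn}0=0$,*
$$d|D|=\operatorname{sgn}(D)A\,dt+\operatorname{sgn}(D)\Sigma\,dW+\operatorname{sgn}(D)(c(t,X)-c(t,Y))\,dZ,$$
*and the last integrand has $\alpha$-Hölder paths.*

*Proof.* Put $v(r)=\min(\varpi(r)^{-2},1/r)$. By monotonicity, $\sum_j2^{-j}\varpi(2^{-j})^{-2}=\infty$. Also
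$$\int_{2^{-j-1}}^{2^{-j}}v\ge\tfrac12\min\big(2^{-j}\varpi(2^{-j})^{-2},1\big).$$
Hence $\int_{0+}v=\infty$. We can therefore choose continuous functions $h_k$, supported in $(0,1/k)$, with $0\le h_k\le v/k$ and $\int h_k=1$.

Define $\phi_k$ by $\phi_k''(r)=h_k(|r|)$ and $\phi_k(0)=\phi_k'(0)=0$. Apply Lemma 4 to $\phi_k(D)$. The second-order term is at most $T/k$. The terms containing $A$ and $\Sigma\,dW$ converge by dominated convergence.

The functions $\phi_k'(x-y)(c(t,x)-c(t,y))$ converge locally uniformly to $\operatorname{sgn}(x-y)(c(t,x)-c(t,y))$. On compact sets they are $\beta$-Hölder in $t$ and Lipschitz in $(x,y)$, uniformly in $k$, because $|r|\phi_k''(r)\le1$. Young continuity finishes the proof. ∎

When $\Sigma=0$, this argument is deterministic and applies to any driver in $C^\mu$.

## 3. A Gronwall lemma at the critical exponent

**Lemma 7.** *Assume (Z). Let*
$$D_t=\int_0^tA\,ds+\int_0^t\Sigma\,dW+\sum_j\int_0^tG^jD\,dZ^j ,$$
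*where $A,\Sigma$ are bounded and progressive, the $G^j$ are bounded continuous adapted $d\times d$ matrices, and each $G^jD$ has $\alpha$-Hölder paths. Assume that*
$$\|G^j_{s,t}\|_p\le C_p|t-s|^{1-H}\qquad\text{for all }p.\tag{8}$$
*Assume also that one of the following holds for all $\varepsilon\in\mathcal E$:*

1. *$|A|\le K\ell_\varepsilon(|D|+\varepsilon)$ and $|\Sigma|^2\le K\ell_\varepsilon(|D|+\varepsilon)^2$;*
2. *$d=1$, $D\ge0$ and $A\le K\ell_\varepsilon(D+\varepsilon)$.*

*Then $D\equiv0$ almost surely.*

*Proof.* We suppress the sum over $j$. For $\varepsilon\in\mathcal E$, let $N$ be the least integer with $2^{-N(\mu'-\mu)}\le\varepsilon^2$. Then $N\le C\ell_\varepsilon$. No constant below depends on $\varepsilon$.

**Step 1: decomposition of $G\,dZ$.** Put $\Delta^n=Z^{(n)}-Z^{(n-1)}$. By (Z) and (8), uniformly in $t$,
$$\|\Delta^n_t\|_p\le C_p2^{-nH},\qquad\|\dot\Delta^n_t\|_p\le C_p2^{n(1-H)},$$
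$$\|G_t-G^{(n)}_t\|_p\le C_p2^{-n(1-H)},\qquad\|\dot G^{(n)}_t\|_p\le C_p2^{nH}.$$
Define the adapted matrix processes
$$P=\sum_{n=1}^NG^{(n)}\Delta^n,\qquad q=G\dot Z^{(0)}+\sum_{n=1}^N\Big[(G-G^{(n)})\dot\Delta^n-\dot G^{(n)}\Delta^n\Big].$$
By the product rule and Hölder's inequality,
$$G\dot Z^{(N)}=\dot P+q,\qquad\|q_t\|_2\le C\ell_\varepsilon.\tag{9}$$
The $n$-th summand of $P$ has $L^p$ norm at most $C_p2^{-nH}$. Its derivative has $L^p$ norm at most $C_p2^{n(1-H)}$. Therefore
$$\|P_{s,t}\|_p\le C_p\sum_{n\ge1}\min\big(2^{-nH},2^{n(1-H)}|t-s|\big)\le C_p|t-s|^H .$$
So $[P]_\mu$ is bounded in probability, uniformly in $\varepsilon$.

**Step 2: removal of the Young part.** Let $J$ solve $\dot J=-J\dot P$ with $J_0=I$. Its inverse solves $\frac d{dt}J^{-1}=\dot PJ^{-1}$. On an interval $[s,s+\delta]$, inequality (3) with $\nu=\mu$ gives
$$[J]_\mu\le[P]_\mu\big(|J_s|+C\delta^\mu[J]_\mu\big),$$
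and the same holds for $J^{-1}$. Choose $\delta$ with $C\delta^\mu[P]_\mu\le1/2$ and iterate. This bounds the $C^\mu$ norms of $J$ and $J^{-1}$ by a deterministic increasing function of $[P]_\mu$. Hence they are bounded in probability, uniformly in $\varepsilon$.

Put
$$R_t=\int_0^tJGD\,d(Z-Z^{(N)}).$$
By (3) and (6),
$$\sup_t|R_t|\le C\|J\|_{C^\mu}\|GD\|_{C^\alpha}[Z]_{\mu'}\,\varepsilon^2 .$$
For $M>1$ let
$$\sigma=\inf\{t\le T:\ |J_t|\vee|J_t^{-1}|\ge M\ \text{ or }\ |R_t|\ge\varepsilon\},$$
where matrix norms are operator norms and $\inf\emptyset=\infty$. We have shown that
$$\lim_{M\to\infty}\limsup_{\varepsilon\to0}\mathbb P(\sigma\le T)=0.\tag{10}$$
By Lemma 4 and (9), the process $U=JD-R$ is a semimartingale, with
$$dU=J(A+qD)\,dt+J\Sigma\,dW,\qquad U_0=0 .$$

**Step 3: a supermartingale.** Put $\Theta=(\varepsilon^2+|U|^2)^{1/2}$ in case 1, and $\Theta=2\varepsilon+U$ in case 2. In case 2 we have $J>0$ and $D\ge0$. In both cases, up to time $\sigma$,
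$$C_M^{-1}(|D|+\varepsilon)\le\Theta\le C_M(|D|+\varepsilon).\tag{11}$$
In case 1 the drift of $\Theta$ is at most $|J(A+qD)|+|J\Sigma|^2/(2\Theta)$, with the Hilbert–Schmidt norm in the last term. In case 2 it equals $J(A+qD)$. In both cases it is at most $C_M'(\ell_\varepsilon+|q|)\Theta$ up to time $\sigma$. Thus
$$\mathcal M_t=\Theta_{t\wedge\sigma}\exp\Big(-C'_M\int_0^{t\wedge\sigma}(\ell_\varepsilon+|q_r|)\,dr\Big)$$
is a positive local supermartingale with deterministic initial value. It is therefore a supermartingale.

For $s<t$, Markov's inequality gives $\mathbb P(\mathcal M_t\ge\varepsilon^{-1/4}\mathcal M_s)\le\varepsilon^{1/4}$. By (9) and Chebyshev's inequality,
$$\mathbb P\Big(C'_M\int_s^t(\ell_\varepsilon+|q_r|)\,dr>\ell_\varepsilon/4\Big)\le C_M''(t-s)^2 .$$
Consequently,
$$\mathbb P\big(\sigma>T,\ \Theta_t\ge\varepsilon^{-1/2}\Theta_s\big)\le\varepsilon^{1/4}+C_M''(t-s)^2.\tag{12}$$

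**Step 4: conclusion.** Fix $t$ and an integer $k$, and put $s_i=it/k$. If $D_t\ne0$, then $D_{s_{i-1}}=0$ and $D_{s_i}\neq0$ for some $i$. If moreover $\sigma>T$ and $|D_{s_i}|\ge C_M^2\varepsilon^{1/2}$, then (11) gives $\Theta_{s_i}\ge\varepsilon^{-1/2}\Theta_{s_{i-1}}$. By (12),
$$\mathbb P(D_t\ne0)\le\mathbb P(\sigma\le T)+k\varepsilon^{1/4}+\frac{C_M''T^2}k+\sum_{i=1}^k\mathbb P\big(0<|D_{s_i}|<C_M^2\varepsilon^{1/2}\big).$$
Let $\varepsilon\to0$ in $\mathcal E$, then $k\to\infty$, then $M\to\infty$. By (10), $\mathbb P(D_t\neq0)=0$. Continuity of $D$ completes the proof. ∎

## 4. Proof of Theorem 1

### Uniqueness

Let $X,Y$ solve (1) up to a stopping time $\tau_0\le T$, with $X_0=Y_0$. Fix $R$ and put
$$\tau=\tau_0\wedge\inf\{t:|X_t|\vee|Y_t|\ge R\}.$$
Stop both processes at $\tau$ and multiply them by $1_{\{|X_0|<R\}}$, keeping the names $X,Y$. They stay in the closed ball of radius $R$. They solve (1) with $a,b$ multiplied by $1_{\{t\le\tau\}}$ and with driver $Z^\tau$. In particular they satisfy (7). Since $R$ is arbitrary, it suffices to prove that $D=X-Y$ vanishes.

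For a function $f$ that is $C^1$ in $x$, put
$$\langle\nabla f\rangle_t=\int_0^1\nabla f(t\wedge\tau,Y_t+vD_t)\,dv,$$
so that $f(t\wedge\tau,X_t)-f(t\wedge\tau,Y_t)=\langle\nabla f\rangle_tD_t$. If $\nabla f\in\mathcal P^\theta$, this process is bounded, and (7) gives
$$\|\langle\nabla f\rangle_{s,t}\|_p\le C\big(|t-s|^{\theta/2}+\|X_{s,t}\|_p^\theta+\|Y_{s,t}\|_p^\theta\big)\le C_p|t-s|^{1-H}.\tag{13}$$
Let $c_j$ denote the columns of $c$.

**Case (A).** Apply case 1 of Lemma 7 to $D$, with $G^j=\langle\nabla c_j\rangle$.

**Case (B).** By Lemma 6, $|D|$ satisfies an equation of the form in Lemma 7, with the same $G^j$. Its drift is
$$1_{\{t\le\tau\}}\operatorname{sgn}(D)\big(a(t,X)-a(t,Y)\big).$$
By (La+), case 2 of Lemma 7 applies.

**Case (C).** Let $\chi$ be a smooth compactly supported function with $0\le\chi\le1$ and $\chi=1$ on the ball of radius $R$. Put
$$\hat a=\chi a,\qquad\Lambda=\chi\,bb^\top+(1-\chi)I,$$
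and extend both to be constant in time for $t<0$. These coefficients are bounded and satisfy the $\mathcal P^\theta$ bound globally, and $\Lambda$ is uniformly elliptic.

For $t_1\le T$, consider componentwise the problem
$$\partial_tu+\tfrac12\Lambda\!:\!\nabla^2u+\hat a\cdot\nabla u=-\hat a\quad\text{on }[t_1-T,t_1]\times\mathbb R^d,\qquad u(t_1,\cdot)=0 .$$
By the Schauder theorem for the Cauchy problem [19, Chapter IV, Theorem 5.1], it has a solution $u\in C^{1,2}$ such that:

* $u,\partial_tu,\nabla u,\nabla^2u$ are bounded;
* $\nabla^2u\in\mathcal P^\theta$;
* $\nabla u$ is $(1+\theta)/2$-Hölder in time.

The bounds do not depend on $t_1$. Interpolating between $|u|\le C(t_1-t)$ and $|\nabla^2u|\le C$ gives $|\nabla u|\le C\sqrt{t_1-t}$. So there is $\delta>0$, independent of $t_1$, such that $|\nabla u|\le1/2$ on $[t_1-\delta,t_1]$.

It suffices to show that $D=0$ on $[0,t_0]$ implies $D=0$ on $[t_0,t_1]$, where $t_1=(t_0+\delta)\wedge T$. After shifting time and replacing $\tau$ by $(\tau-t_0)^+$, we may assume $t_0=0$. Put $\Psi(t,x)=x+u(t,x)$ and
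$$\tilde D_t=\Psi(t\wedge\tau,X_t)-\Psi(t\wedge\tau,Y_t)=\langle\nabla\Psi\rangle_tD_t .$$
We have $|\langle\nabla\Psi\rangle-I|\le1/2$, so $|D|\le2|\tilde D|$.

Let $\tilde b=\nabla\Psi\,b$ and $\tilde c_j=\nabla\Psi\,c_j$. When Lemma 4 is applied to $\Psi$, the equation for $u$ cancels the drift. Hence
$$d\tilde D=1_{\{t\le\tau\}}\big(\tilde b(t,X)-\tilde b(t,Y)\big)dW+\sum_jG^j\tilde D\,dZ^{\tau,j},\qquad G^j=\langle\nabla\tilde c_j\rangle\langle\nabla\Psi\rangle^{-1}.$$
The function $\tilde b$ satisfies (Lb). Both $\nabla\Psi$ and $\nabla\tilde c_j=\nabla^2u\,c_j+\nabla\Psi\nabla c_j$ lie in $\mathcal P^\theta$, so (13) gives (8). Finally,
$$G^j\tilde D=\tilde c_j(t\wedge\tau,X)-\tilde c_j(t\wedge\tau,Y)$$
is $\alpha$-Hölder. Case 1 of Lemma 7 gives $\tilde D=0$, and hence $D=0$.

### Existence

Let $X^n$ solve (1) with $X_s$ replaced by $X^n_{(s-1/n)^+}$ in the three integrands. This defines $X^n$ successively on intervals of length $1/n$. It is adapted to the augmented filtration of $(X_0,W,Z)$.

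**Tightness.** Let $\tau_k=\inf\{t:|X^n_t|\ge2^k\}$. The process $2^{-k}1_{\{|X_0|<2^k\}}X^n_{\cdot\wedge\tau_k}$ stays in the unit ball. It solves a stopped delay equation with coefficients $2^{-k}f(t,2^kx)$, for $f=a,b,c$. By (S), estimate (7) applies to it uniformly in $n$ and $k$. Therefore
$$\Gamma_k=2^{-k}[X^n_{\cdot\wedge\tau_k}]_\alpha\qquad\text{satisfies}\qquad\mathbb E\,\Gamma_k\le C .$$

On the event $\{|X_0|\le2^j,\ \tau_{2j}\le T\}$ we have $\Gamma_k(\tau_k-\tau_{k-1})^\alpha\ge1/2$ for $j<k\le2j$. At least $j/2$ of these time increments are at most $2T/j$. So on this event
$$\frac1j\sum_{k=j+1}^{2j}\Gamma_k\ge\frac14\Big(\frac j{2T}\Big)^\alpha .$$
Markov's inequality gives
$$\mathbb P(\tau_{2j}\le T)\le\mathbb P(|X_0|>2^j)+Cj^{-\alpha},$$
uniformly in $n$. Together with the bound on $\Gamma_{2j}$, this shows that $\|X^n\|_{C^\alpha}$ is bounded in probability. In particular $(X^n)$ is tight in $C[0,T]$.

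**Convergence.** We use the criterion of Gyöngy and Krylov [15, Lemma 1.1]. It states that a sequence of random elements of a Polish space converges in probability if every pair of subsequences has a further subsequence along which the joint laws converge to a law on the diagonal.

Take two subsequences $(X^{n_i})$ and $(X^{n_i'})$. By tightness and Skorokhod's representation theorem, along a further subsequence there are copies of $(X^{n_i},X^{n_i'},W,Z)$ that converge uniformly, almost surely, to some $(\bar X,\bar Y,\bar W,\bar Z)$.

Independence of Brownian increments from the past is preserved in the limit. So $\bar W$ is a Brownian motion for the augmented filtration of the four limit processes. Also $\bar Z$ satisfies (Z), and $\bar X_0=\bar Y_0$.

The Young integrals converge by Young continuity. Here the copies of $Z$ converge in $C^\mu$ in probability, because their $C^{\mu'}$ norms are bounded in probability.

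The integrands of the other two integrals converge almost surely in $L^2[0,T]$, by dominated convergence. This handles the drift. For the Itô integrals, replace each integrand, on each cell of a fixed uniform grid, by its average over the preceding cell. The resulting finite sums converge. As the mesh tends to zero, the $L^2[0,T]$ errors of the integrands tend to zero uniformly in $i$. So the Itô integrals converge in probability.

Thus $\bar X$ and $\bar Y$ both solve (1), and uniqueness gives $\bar X=\bar Y$. By the criterion, $X^n$ converges uniformly in probability on the original space. The same passage to the limit shows that its limit is a strong solution. ∎

## 5. Proof of Theorem 2

### 5.1 Construction

Let $V$ be a two-sided Brownian motion and $V'$ an independent Brownian motion. We use their augmented natural filtration, which includes the past of $V$ on $(-\infty,0]$. Define the fBm $B$ by the Mandelbrot–Van Ness formula [20]:
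$$B_t=\int_{\mathbb R}\big(\mathcal K(t-u)-\mathcal K(-u)\big)\,dV_u,\qquad\mathcal K(u)=\kappa_0\,u_+^{H-1/2},$$
where $\kappa_0>0$ is the normalizing constant. Put $\kappa=\kappa_0\,\Gamma(H+\frac12)\,2^{H-1/2}$, and set
$$N_n=2^n,\qquad t_n=T(n+1)^{-\eta},\qquad I_n=[t_n,t_{n-1}],\qquad L_n=\frac4{\kappa|I_n|}\le Cn^{1+\eta}.$$

We write both equations as $dX=a(X)\,dt+dW+c(X)\,dB$, and choose the coefficients and a phase $\varphi$ as follows:
$$\begin{aligned}
\text{for (2a):}\quad&a(x)=\tfrac12\sum_{k\ge1}L_kN_k^{-\theta}\sin(N_kx),&&c=1,&&\varphi=\pi;\\
\text{for (2c):}\quad&c(x)=\sum_{k\ge1}L_kN_k^{-1-\theta}\sin(N_kx),&&a=0,&&\varphi=\pi/2 .
\end{aligned}$$
Since $0<\theta<1$, splitting the sum at $N_k\approx1/r$ gives
$$\sum_kL_kN_k^{-\theta}\min(2,N_kr)\le Cr^\theta\log^{1+\eta}(e+1/r).$$
This proves assertion 1 of the theorem.

Let $a_m,c_m$ be obtained by truncating the series at $k=m$. The functions $a_m,c_m,c_m'$ are bounded uniformly in $m$, and they converge uniformly to $a,c,c'$.

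Fix $m$. On $[0,t_m]$ put $W=X=V$ and $Y=X+2^{-m}$. On $[t_m,T]$, write $S=(X+Y)/2$ and $D=Y-X$, and solve the system
$$\begin{aligned}
dX&=a_m(X)\,dt+dW+c_m(X)\,dB,\\
dY&=a_m(Y)\,dt+dW+c_m(Y)\,dB,\\
dW&=\cos(N_nS+\varphi)\,dV+\sin(N_nS+\varphi)\,dV'\qquad\text{on }I_n,\quad1\le n\le m .
\end{aligned}$$
It has a solution by Theorem 1(A). By Lévy's characterization, $W$ is a Brownian motion for the filtration. On $I_n$,
$$d\langle W,V\rangle=\rho\,dt,\qquad\rho=\cos(N_nS+\varphi).$$
By (7), uniformly in $m$,
$$\|X_{s,t}\|_p+\|Y_{s,t}\|_p\le C_p|t-s|^{1/2}.\tag{14}$$

### 5.2 Two tools

In Sections 5.2 and 5.3 we work on one interval $I_n$ with $n\le m$. Constants do not depend on $m$, $n$ or any frequency.

We write $O(\delta)$ for a continuous process $E$ such that $\|E_{s,t}\|_p\le C_p\,\delta\,|t-s|^{1/2}$ for all $p$.

For $M\ge1$, call a continuous adapted process $f$ *$M$-regular* if, for all $p$,
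$$\|f_t\|_p\le C_p,\qquad\|f_{s,t}\|_p\le C_pM|t-s|^{1/2}.$$
Products of $M$-regular processes are $M$-regular.

**An integral bound.** If $f$ is $M$-regular, then
$$\int f\,dB=O(M^\theta).\tag{15}$$
Indeed, for $t-s\le M^{-2}$, (4) bounds the $L^p$ norm of $\int_s^tf\,dB$ by $C_p(t-s)^H$. A longer interval splits into at most $2M^2(t-s)$ intervals of length at most $M^{-2}$. This gives the bound $C_pM^{2-2H}(t-s)$.

**A corrector.** For every $N\ge1$ there is a process $Q$ such that $N^{2H}Q$ is $N$-regular and
$$dQ=\kappa N^{\theta-1}\,dV+\tfrac12N^2Q\,dt-dB.\tag{16}$$

To construct it, put $\lambda=N^2/2$. Let
$$g(u)=\int_0^\infty e^{-\lambda v}\mathcal K'(u+v)\,dv\quad(u\ge0),\qquad g(u)=0\quad(u<0).$$
Then $g(0)=\kappa N^{\theta-1}$. For $u>0$ we have $0\le g(u)\le\min(g(0),\mathcal K'(u)/\lambda)$. Splitting at $u=1/\lambda$ gives $\int g^2\le C\lambda^{-2H}$. So the adapted Gaussian process
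$$Q_t=\int_{-\infty}^tg(t-u)\,dV_u$$
satisfies $\|Q_t\|_p\le C_pN^{-2H}$.

On $(0,\infty)$ we have $g'=\lambda g-\mathcal K'$. Hence, for all real $x$,
$$g(x)=g(0)1_{\{x\ge0\}}+\lambda\int_{-\infty}^xg(y)\,dy-\mathcal K(x).$$
Subtract these identities at $x=t-u$ and $x=s-u$, and integrate against $dV_u$. Stochastic Fubini gives (16), which also provides a continuous version of $Q$.

For $t-s\le N^{-2}$, (16) gives $\|Q_{s,t}\|_p\le C_pN^{1-2H}(t-s)^{1/2}$. For larger $t-s$, the same estimate follows from the bound on $\|Q_t\|_p$. Thus $N^{2H}Q$ is $N$-regular.

### 5.3 The resonance

Let $\psi(x)=\sin(x/2)/(x/2)$, with $\psi(0)=1$. This function and all its derivatives are bounded, and $\psi\ge1/2$ on $[0,3]$.

**Lemma 8.** *The process $D$ is strictly positive, and on $I_n$,*
$$\log D=\frac{\kappa L_n}2\int\psi(N_nD)\,dt+O(1).\tag{17}$$

*Proof.* **Step 1: oscillatory time integrals.** For $N\ge2$ and real $M$ with $|M|\ge N/2$, put
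$$F=F^{M,N}=e^{iMS}\psi(ND).$$
The process $D$ has no Brownian part, so Lemma 4 gives
$$dF=iMF\,dW-\tfrac12M^2F\,dt+MF^{[a]}\,dt+MF^{[c]}\,dB,\tag{18}$$
where, for $f\in\{a,c\}$,
$$F^{[f]}=\tfrac i2F\,\big(f_m(X)+f_m(Y)\big)+\tfrac NMe^{iMS}\psi'(ND)\big(f_m(Y)-f_m(X)\big).$$

The process $F^{[a]}$ is uniformly bounded. Both $F$ and $F^{[c]}$ are uniformly bounded functions of $(X,Y)$ with Lipschitz constant at most $C|M|$. By (14) they are $|M|$-regular. Dividing (18) by $M$ gives
$$\frac M2\int F\,dt=\int F^{[c]}\,dB+O(1).\tag{19}$$
By (15), it follows that
$$\int F^{M,N}\,dt=O(|M|^{\theta-1}).\tag{20}$$

**Step 2: oscillatory Young integrals.** Take $M=N$, and let $Q$ be the corrector for this $N$. Apply Lemma 4 to $FQ$, using (16) and (18). The two terms $\pm\frac12N^2FQ\,dt$ cancel, and we obtain
$$\begin{aligned}
F\,dB={}&i\kappa N^\theta F\rho\,dt-d(FQ)+\kappa N^{\theta-1}F\,dV+iNQF\,dW\\
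&+NQF^{[a]}\,dt+NQF^{[c]}\,dB .
\end{aligned}$$
The first term on the right is the covariation of the Brownian parts of $F$ and $Q$.

The process $NQ$ is $N^{\theta-1}$ times an $N$-regular process. Hence the second through fifth terms integrate to $O(N^{\theta-1})$, by regularity and the Burkholder–Davis–Gundy inequality. By (15), the last term integrates to $O(N^{2\theta-1})$. Thus
$$N^{-\theta}\int F^{N,N}dB=i\kappa\int F^{N,N}\rho\,dt+O(N^{\theta-1}).\tag{21}$$

Write $F^k=F^{N_k,N_k}$. On $I_n$,
$$F^k\rho=\tfrac12e^{i\varphi}F^{N_k+N_n,\,N_k}+\tfrac12e^{-i\varphi}F^{N_k-N_n,\,N_k},$$
where $F^{0,N}$ means $\psi(ND)$. We have $|N_k\pm N_n|\ge N_k/2$, except for the difference when $k=n$. So (20) and (21) give
$$N_k^{-\theta}\int F^k\,dB=1_{\{k=n\}}\,\frac{i\kappa e^{-i\varphi}}2\int\psi(N_nD)\,dt+O(N_k^{\theta-1}).\tag{22}$$

**Step 3: summation over frequencies.** We use the identity
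$$\sin(N_kY)-\sin(N_kX)=N_kD\operatorname{Re}F^k .$$
It shows that $dD=D\,d\Xi$ on $[t_m,T]$, where
$$\Xi=\operatorname{Re}\sum_{k\le m}L_kN_k^{-\theta}\int F^k\,dB\qquad\text{for (2c)},$$
$$\Xi=\operatorname{Re}\sum_{k\le m}L_kN_k^{-\theta}\,\frac{N_k}2\int F^k\,dt\qquad\text{for (2a)}.$$
By Lemma 4, $De^{-\Xi}$ is constant. So $D>0$, and $\log D$ has the same increments as $\Xi$.

For (2c), insert (22) and use $ie^{-i\varphi}=1$.

For (2a), we have $F^{[c]}=iF$, so (19) gives $\frac{N_k}2\int F^kdt=i\int F^kdB+O(1)$. Now insert (22) and use $i\cdot ie^{-i\varphi}=1$.

In both cases the main term is the one in (17). The errors sum to $O(1)$ because
$$\sum_kL_k\big(N_k^{\theta-1}+N_k^{-\theta}\big)<\infty .\qquad∎$$

### 5.4 Separation, uniformly in $m$

Let $\Omega_n$ be the event that the $O(1)$ term in (17) oscillates by at most $1/4$ on $I_n$. By (5) and Chebyshev's inequality, $\mathbb P(\Omega_n^c)\le C|I_n|$.

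We claim that on $\Omega_n$,
$$D_{t_n}\ge2^{-n}\quad\Longrightarrow\quad D_{t_{n-1}}\ge2^{-(n-1)}.$$

Suppose first that $N_nD<3$ throughout $I_n$. Then $\log D$ increases over $I_n$ by at least
$$\tfrac14\kappa L_n|I_n|-\tfrac14=\tfrac34>\log2,$$
and the claim follows.

Otherwise, let $s$ be the last time in $I_n$ at which $N_nD_s\ge3$. After time $s$ the integrand in (17) is positive. So $N_nD_{t_{n-1}}\ge3e^{-1/4}>2$, and the claim follows again.

Since $D_{t_m}=2^{-m}$, downward induction gives, for all $n<m$,
$$\mathbb P\big(D_{t_j}<2^{-j}\text{ for some }n\le j\le m\big)\le C\sum_{j>n}|I_j|=Ct_n.\tag{23}$$

### 5.5 Passage to the limit

We now restore the index $m$. By (14), the laws of $(X^m,Y^m,W^m,B,V)$ are tight for locally uniform convergence. The $\alpha$-Hölder norms of $X^m$ and $Y^m$ are bounded in probability. Take a subsequential limit $(X,Y,W,B,V)$, realized by Skorokhod's theorem, together with its augmented natural filtration.

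As in Section 4, $W$ and $V|_{[0,T]}$ are Brownian motions for this filtration. The law of $(B,V)$ does not depend on $m$, so $B$ is still the Mandelbrot–Van Ness transform of $V$.

We have $t_m\to0$, $a_m\to a$ uniformly, and $c_m\to c$ in $C^1_b$. By Young continuity, both $X$ and $Y$ solve
$$x_t=w_t+\int_0^ta(x_s)\,ds+\int_0^tc(x_s)\,dz_s\tag{24}$$
with $(w,z)=(W,B)$.

For any fixed finite range of $j$, the event in (23) is open in path space. By the portmanteau theorem and monotone convergence,
$$\mathbb P\big(Y_{t_j}-X_{t_j}<2^{-j}\text{ for some }j\ge n\big)\le Ct_n .$$
Letting $n\to\infty$, we conclude that almost surely
$$Y_{t_j}-X_{t_j}\ge2^{-j}\qquad\text{for all large }j.\tag{25}$$
This already disproves pathwise uniqueness.

### 5.6 Two strong solutions

For deterministic $(w,z)\in C^\alpha\times C^\mu$, let $\mathcal S_t(w,z)$ be the set of $\alpha$-Hölder solutions of (24) on $[0,t]$. It has the following three properties.

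* It is bounded in $C^\alpha$ and compact in the uniform norm. This follows from Lemma 5, the Arzelà–Ascoli theorem and Young continuity.
* It is nonempty, and each element extends to an element of $\mathcal S_T$. This follows by applying the same facts to delay approximations.
* It is closed under pointwise maxima and minima. This follows from the deterministic case of Lemma 6 and the formulas $\frac12(x+y\pm|x-y|)$.

Define
$$\overline x_t=\max\{x_t:x\in\mathcal S_T\}=\max\{x_t:x\in\mathcal S_t\}.$$
Choose $x^j\in\mathcal S_T$ attaining the maximum at the $j$-th rational time. By compactness, the increasing sequence $x^1\vee\dots\vee x^j$ converges uniformly to a solution. That solution dominates every other one, so it equals $\overline x$. Hence $\overline x\in\mathcal S_T$.

By the second formula, $\overline x_t$ depends only on $(w,z)|_{[0,t]}$. By Lemma 5 and Young continuity, it is an upper semicontinuous function of this pair in $C^\alpha\times C^\mu$, and hence Borel.

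The paths of $(W,B)$ are Hölder of orders greater than $\alpha$ and $\mu$. They therefore lie in a separable subspace of $C^\alpha\times C^\mu$, whose Borel sets are generated by evaluations. So $\overline X=\overline x(W,B)$ is a strong solution. The same argument gives a minimal strong solution $\underline X$.

Finally, $\underline X\le X$ and $Y\le\overline X$. By (25), almost surely $\overline X_{t_j}-\underline X_{t_j}\ge2^{-j}$ for all large $j$. Two ordered processes with the same law are indistinguishable, so the laws of $\underline X$ and $\overline X$ differ. ∎
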